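\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ent}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{\textbf{Split Trees and Locally Dense Graphs:\\
Counting and Forcing Theorems\\
for Distance Hereditary Graphs and Related Classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kohayakawa, Nagle, R\"odl and Schacht conjectured that a graph whose large vertex
sets all have density at least $p$ contains, asymptotically, at least as many copies
of any fixed graph $H$ as a random graph of density $p$. Brada\v{c}, Sudakov and
Wigderson conjectured that, unless $H$ is a forest, only quasirandom graphs attain
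this bound. We prove both conjectures for all \emph{distance hereditary} graphs $H$.
More generally, we prove them whenever each prime label of the split tree of $H$ is
a cycle, a chordal bipartite graph or a $2$-tree. This covers the Ptolemaic graphs,
the (house, hole, gem)-free graphs and all blow-ups of cycles. It extends the recent
counting theorems for cographs, for graphs whose blocks are cliques or cycles, and
for $K_4$-free chordal graphs. The proof rests on an entropy inequality for rooted
graphs that can be passed along the edges of a graph-labelled tree.
\end{abstract}

%=====================================================================
\section{Introduction}

An $n$-vertex graph is \emph{$(p,\delta)$-locally dense} if every set $S$ of at least
$\delta n$ vertices spans at least $p|S|^2/2$ edges. This one-sided form of
quasirandomness is a common hypothesis in Ramsey theory and in embedding problems.
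In 2010, Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS} conjectured that every
graph $H$ has the following property: for all $p,\varepsilon\in(0,1)$ there is
$\delta>0$ such that a random map from $V(H)$ to a $(p,\delta)$-locally dense graph
is a homomorphism with probability at least $p^{e(H)}-\varepsilon$. Such a graph $H$
is called \emph{KNRS}. It is \emph{KNRS-forcing} if, in addition, the bound is
asymptotically attained only by quasirandom graphs. Brada\v{c}, Sudakov and
Wigderson~\cite{BSW} conjectured that every graph with a cycle is KNRS-forcing.

Complete multipartite graphs are KNRS~\cite{KNRS}, and so is every bipartite graph
that satisfies Sidorenko's inequality. Reiher~\cite{Rei} settled the odd cycles.
J.~Lee~\cite{JLee} added unicyclic graphs, cycles with a chord and certain tree-like
gluings, and he asked whether all chordal graphs are KNRS. A symmetric gluing
operation is treated in~\cite{BSW}, where cliques, cycles and wheels are also shown
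to be KNRS-forcing. Two recent papers are the closest to ours. H.~Lee~\cite{HLee}
proved that joins of KNRS graphs are KNRS, and hence that cographs are.
R.~Li~\cite{Li} introduced a stronger property with vertex weights, called
\emph{weighted-KNRS}. Among other results, Li established it for graphs whose blocks
are cliques or cycles, and for chordal graphs in which maximal cliques of different
orders share at most one vertex. The latter include the $K_4$-free chordal graphs.

Taking a join and gluing at a vertex are the two extreme cases of one operation, the
\emph{$1$-join}: choose a set of vertices, the \emph{frontier}, in each of two
graphs, and add all edges between the two frontiers. For a join both frontiers are
the whole vertex set. For a gluing one frontier is a single vertex. In the general
case, each side imposes a complicated weight on the tuples of its frontier, whereas
local density only concerns two vertices that carry the same weight. We overcome this
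by showing that a side can be traded for an \emph{independent set} of the size of its
frontier. We call such a side \emph{collapsible}. The notion is defined in
Section~\ref{sec:frame} with the entropy method of~\cite{KR,Sze,CKLL}. The
graph-labelled tree form~\cite{GP} of Cunningham's split decomposition~\cite{Cun}
then reduces collapsibility to a condition on the blow-ups of each single label
(Theorem~\ref{th:reduction}). Section~\ref{sec:labels} verifies that condition for
chordal bipartite graphs, cycles and $2$-trees.

\medskip
Our main results concern every graph $H$ whose split tree has all its prime labels in
these three families. We prove that $H$ is weighted-KNRS (Theorem~\ref{th:count}),
and that it is KNRS-forcing unless it is a forest (Theorem~\ref{th:force}). The
\emph{distance hereditary} graphs are those with no prime label at all, so both
conjectures are settled for this class, which contains all cographs and all block
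graphs. It also contains the \emph{Ptolemaic} graphs, that is, the chordal distance
hereditary graphs. For example, substituting cliques of orders $2,3,4,5$ for the
vertices of a four-vertex path gives a Ptolemaic graph to which neither the cograph
theorem of~\cite{HLee} nor the chordal theorem of~\cite{Li} applies.

We do not settle the two conjectures for all graphs, and we answer J.~Lee's question
only for the chordal graphs whose prime labels are $K_4$-free. Some graphs treated
in~\cite{JLee,Li}, such as general $k$-trees with $k\ge3$, lie outside our class. The
table below compares the main special cases with earlier counting results.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
graphs & statement & extends\\
\hline\hline
distance hereditary & Corollary~\ref{cor:classes}(1)
  & cographs \cite{HLee}, block graphs \cite{Li}\\
\hline
chordal, $K_4$-free prime labels & Corollary~\ref{cor:classes}(2)
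  & $K_4$-free chordal graphs \cite{Li}\\
\hline
(house, hole, gem)-free & Corollary~\ref{cor:classes}(3)
  & chordal bipartite graphs \cite{KLL}\\
\hline
blow-ups of cycles & Corollary~\ref{cor:classes}(4) & odd cycles \cite{Rei}\\
\hline
substitutions of KNRS graphs & Corollary~\ref{cor:subst} & joins \cite{HLee}\\
\hline
\end{tabular}
\end{center}

%=====================================================================
\section{Hosts, realisations and graph-labelled trees}\label{sec:frame}

This section turns the counting problem into one about finite random variables, and
then localises it at the nodes of a tree. We begin with terminology.

Graphs are finite and simple. A \emph{blow-up} of a graph replaces each vertex by a
non-empty independent set, its \emph{class}, and each edge by a complete bipartite
graph. A \emph{hole} is an induced cycle of length at least $5$. A graph is
\emph{chordal bipartite} if it is bipartite and has no hole. A \emph{$2$-tree} is
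built from an edge by repeatedly adding a vertex adjacent to the two ends of an
existing edge. The \emph{house} is a $5$-cycle with one chord, and the \emph{gem} is
a $5$-cycle with two non-crossing chords.

All random variables take finitely many values, and logarithms are natural. We write
$\Ent$ for entropy, $\I$ for mutual information, $\sim$ for equality in law, and
$X_S$ for $(X_v)_{v\in S}$. If $A_1,\dots,A_m$ are independent given $(Y,Z)$, then
\begin{equation}\label{eq:sub}
\I(Y;A_1,\dots,A_m\mid Z)\le\sum_i \I(Y;A_i\mid Z),
\end{equation}
because their entropy is subadditive given $Z$ and additive given $(Y,Z)$.

%---------------------------------------------------------------------
\subsection{Locally dense graphons and finite hosts}\label{sub:hosts}

A \emph{graphon} is a symmetric measurable function $U:[0,1]^2\to[0,1]$. For $p>0$,
it is \emph{$p$-locally dense} if $\int_{A\times A}U\ge p|A|^2$ for every measurable
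set $A$. Given bounded non-negative functions $f=(f_v)_{v\in V(H)}$, put
\[
t_f(H,U)=\int\prod_{uv\in E(H)}U(x_u,x_v)\prod_{v\in V(H)}f_v(x_v)\,dx_v .
\]
We write $t_g$ when every $f_v$ is the same function $g$, and $t$ when $g=1$. We use
the following facts. The first is the graphon form of a lemma of Reiher~\cite{Rei}.

\begin{theorem}[\cite{BSW}]\label{th:bsw}
Let $p$ range over $(0,1)$, $U$ over the $p$-locally dense graphons, and $g$ over the
bounded measurable non-negative functions.
\begin{enumerate}
\item $t_g(K_2,U)\ge p\,(\int g)^2$.
\item A graph $H$ is KNRS if and only if $t(H,U)\ge p^{e(H)}$ always holds. It is
KNRS-forcing if and only if, moreover, equality holds only when $U=p$ almost
everywhere.
\item If $H$ is KNRS, then $t_g(H,U)\ge p^{e(H)}(\int g)^{|V(H)|}$.
\item Every cycle is KNRS-forcing.
\end{enumerate}
\end{theorem}

\begin{definition}[\cite{Li}]
A graph $H$ with $k$ vertices is \emph{weighted-KNRS} if, for every $p$, every
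$p$-locally dense graphon $U$ and every $f$,
\[
t_f(H,U)\ge p^{e(H)}\Bigl(\int\bar f\Bigr)^k,
\qquad\text{where } \bar f=\prod_{v}f_v^{1/k}.
\]
\end{definition}

We work with finite objects in which the density is normalised to $1$.

\begin{definition}
A \emph{host} $(\Omega,\mu,W)$ consists of a finite set $\Omega$, a probability
distribution $\mu$ with support $\Omega$, and a symmetric function
$W:\Omega^2\to(0,\infty)$ such that
\begin{equation}\label{eq:copos}
\sum_{x,y}W(x,y)g(x)g(y)\ge\Bigl(\sum_x g(x)\Bigr)^2
\qquad\text{for all } g:\Omega\to[0,\infty).
\end{equation}
A \emph{point} is a random variable with law $\mu$. We write $h$ for the entropy of
$\mu$, and we put $w(X,X')=\E\log W(X,X')$.
\end{definition}

In a host, the densities $t_f(H,W)$, and the means and norms of functions on
$\Omega$, are taken with respect to $\mu$. Condition~\eqref{eq:copos} does not
involve $\mu$. So we still have a host after replacing $\mu$ by any distribution and
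restricting $W$ to its support.

A $p$-locally dense graphon $U$ has a sequence of \emph{dyadic hosts}. In the $n$-th
one, $\Omega$ is the set of dyadic intervals of length $2^{-n}$, the distribution
$\mu$ is uniform, and $W_n(x,y)$ is $1/n$ plus the mean of $U/p$ on $x\times y$.
Theorem~\ref{th:bsw}(1) gives~\eqref{eq:copos}. Seen as step functions, the $W_n$ are
bounded by $1+1/p$ and converge to $U/p$ almost everywhere.

For $J=K_2$, the function $a$ below is Sinkhorn's matrix scaling~\cite{Sin}. A proof
is given in the appendix.

\begin{lemma}[Scaling]\label{lem:scale}
Fix a host. Let $J$ be a vertex-transitive graph on $k$ vertices such that
$t_g(J,W)\ge(\E g)^k$ for every positive $g$. Then there is a positive function $a$
with $\E a\le1$ for which
\[
\prod_{uv\in E(J)}W(x_u,x_v)\prod_{v\in V(J)}a(x_v)\mu(x_v)
\]
is the law of a family $X=(X_v)$ of points. This family satisfies
\[
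\sum_{uv\in E(J)}w(X_u,X_v)+\Ent(X)-kh\ \ge\ \frac k4\,\|a-1\|_1^2 .
\]
\end{lemma}

By~\eqref{eq:copos}, the lemma applies to $J=K_2$. This gives two ways of creating an
edge.

\paragraph{Steps.} Let $K(x,y)=a(x)a(y)W(x,y)$. A \emph{step} from a point $Y$ is a
variable $Y'$ drawn with probabilities $K(Y,y)\mu(y)$, independently, given $Y$, of
all variables already defined. Then $Y'$ is a point, and
\begin{equation}\label{eq:step}
s:=w(Y,Y')-\I(Y;Y')\ \ge\ \tfrac12\|a-1\|_1^2\ \ge\ 0 .
\end{equation}
The number $s$ depends only on the host.

\paragraph{Mates.} Let $Y$ be a point and let $Z$ be any random variable. Apply the
lemma, for each value $z$, to the law of $Y$ given $Z=z$, and average over $z$. We
obtain a point $Y'$ with
\begin{equation}\label{eq:mate}
(Z,Y')\sim(Z,Y)\qquad\text{and}\qquad \I(Y;Y'\mid Z)\le w(Y,Y').
\end{equation}
We call $Y$ and $Y'$ \emph{mates over $Z$}.

%---------------------------------------------------------------------
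\subsection{Realisations of rooted graphs}

A \emph{rooted graph} $(F,R)$ is a graph $F$ with a set $R\subseteq V(F)$, its
\emph{frontier}. A \emph{source} is a pair $(Z,Y)$ of random variables in which $Y$
is a point. One should think of $Z$ as the image of the part of a graph outside $F$,
and of $Y$ as the image of one frontier vertex.

\begin{definition}\label{def:real}
A \emph{realisation} of $(F,R)$ over a source $(Z,Y)$ is a family
$X=(X_v)_{v\in V(F)}$ of points, jointly distributed with $Z$, such that
$(Z,X_r)\sim(Z,Y)$ for all $r\in R$. With $\iota=\I(Y;Z)$, its \emph{surplus} is
\[
\sur(X)=\sum_{uv\in E(F)}w(X_u,X_v)+\Ent(X\mid Z)-|V(F)|\,h+|R|\,\iota .
\]
The rooted graph is \emph{collapsible} if, for every host and every source, it has a
realisation with non-negative surplus.
\end{definition}

For example, if $F$ is edgeless and $R=V(F)$, then copies of $Y$ that are independent
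given $Z$ form a realisation with surplus $0$. For a graph $H$, let $\sigma(H)$ be
the largest surplus of a realisation of $(H,\emptyset)$ with $Z$ constant. The
maximum exists by compactness.

\begin{lemma}\label{lem:gibbs}
In every host, $\log t_f(H,W)\ge\sigma(H)+\sum_v\E\log f_v$ for all positive $f$.
\end{lemma}

\begin{proof}
Let $X$ attain $\sigma(H)$ and let $\pi$ be its law. Keeping only the terms in the
support of $\pi$ gives
\[
t_f(H,W)\ge\E\Bigl[\frac1{\pi(X)}\prod_{uv\in E(H)}W(X_u,X_v)
\prod_v f_v(X_v)\mu(X_v)\Bigr].
\]
Take logarithms, apply Jensen's inequality, and use $\E\log\mu(X_v)=-h$.
\end{proof}

Let $(F',R')$ be a rooted graph. Let $M$ be a non-empty independent set of $F'$ whose
vertices all have the same neighbourhood $N$, and suppose that $M\subseteq R'$ or
$M\cap R'=\emptyset$. Let $(F,R)$ be a rooted graph with $|R|=|M|$. To
\emph{insert $(F,R)$ at $M$}, delete $M$, add a disjoint copy of $F$, and add all
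edges between $R$ and $N$. If $M\subseteq R'$, then $R$ replaces $M$ in the frontier.
Otherwise the frontier is still $R'$.

\begin{lemma}[Insertion]\label{lem:insert}
Suppose that $(F,R)$ is collapsible, and let $X'$ realise $(F',R')$ over $(Z,Y)$.
Then the result of the insertion has a realisation over $(Z,Y)$ with surplus at least
$\sur(X')$.
\end{lemma}

\begin{proof}
Let $m=|M|$ and $Z^+=(Z,X'_{V(F')\setminus M})$. Choose $j\in M$ uniformly and
independently of $(Z,X')$, and put $Y^+=X'_j$. Then $Y^+$ is a point. Let $X$ realise
$(F,R)$ over $(Z^+,Y^+)$ with non-negative surplus, and replace $X'_M$ by $X$. If
$M\subseteq R'$, then $(Z,X_r)\sim(Z,Y^+)\sim(Z,Y)$ for $r\in R$. So in both cases we
get a realisation.

The size of the frontier is unchanged. So is the contribution of the edges to $N$,
since for $u\in N$
\[
\sum_{r\in R}w(X'_u,X_r)=m\,w(X'_u,Y^+)=\sum_{i\in M}w(X'_u,X'_i).
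\]
By the chain rule, the surplus therefore changes by
\[
\Bigl(\sum_{uv\in E(F)}w(X_u,X_v)+\Ent(X\mid Z^+)-|V(F)|h\Bigr)
-\bigl(\Ent(X'_M\mid Z^+)-mh\bigr).
\]
The first bracket is at least $-m\I(Y^+;Z^+)=m\Ent(Y^+\mid Z^+)-mh$. Finally,
\[
m\Ent(Y^+\mid Z^+)\ge m\Ent(Y^+\mid Z^+,j)=\sum_{i\in M}\Ent(X'_i\mid Z^+)
\ge\Ent(X'_M\mid Z^+).\qedhere
\]
\end{proof}

%---------------------------------------------------------------------
\subsection{Split decomposition}

We follow Gioan and Paul~\cite{GP}. In a \emph{graph-labelled tree}, every internal
vertex, or \emph{node}, carries a graph, its \emph{label}. The vertices of the label,
called \emph{markers}, correspond bijectively to the tree-edges at that node. Our
labels are connected and have at least three markers. Call a path of the tree
\emph{admissible} if any two consecutive tree-edges on it correspond to adjacent
markers. The \emph{accessibility graph} has the leaves as vertices, and two leaves
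are adjacent when the path between them is admissible.

A \emph{split} of a graph is a partition of its vertices into two sets of size at
least $2$ such that the edges between them form a complete bipartite graph. A graph
is \emph{distance hereditary} if its connected induced subgraphs preserve distances.

\begin{theorem}[\cite{Cun,HM}, in the form given in \cite{GP}]\label{th:split}
Every connected graph $H$ on at least three vertices is the accessibility graph of a
canonical graph-labelled tree, its \emph{split tree}, in which each label is a
clique, a star or a graph with no split. Each label is isomorphic to an induced
subgraph of $H$. The graph $H$ is distance hereditary if and only if all the labels
are cliques or stars.
\end{theorem}

A label of the split tree is \emph{prime} if it is neither a clique nor a star. We
also use two local operations from~\cite{GP}. A clique node with at least four
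markers can be split into two smaller clique nodes without changing the accessibility
graph. A non-adjacent twin of a vertex can be added by placing a star node on the
tree-edge at its leaf.

Let $H$ be the accessibility graph of a graph-labelled tree $T$, and let $e$ be a
tree-edge. Each component of $T-e$ defines a rooted graph $(F,R)$, called a
\emph{branch}. Here $F$ is the subgraph of $H$ induced by the leaves of $T$ in that
component. Such a leaf belongs to $R$ if the path that starts at it and has $e$ as
its last tree-edge is admissible. Each marker $q$ of a node has a branch $(F_q,R_q)$,
on the far side of its tree-edge.

\begin{definition}
A graph $G$ is \emph{flexible} if the following holds for every vertex $q$ and every
blow-up $F$ of $G-q$: the rooted graph $(F,R)$ is collapsible, where $R$ is the union
of the classes of the neighbours of $q$.
\end{definition}

\begin{theorem}[Reduction to the labels]\label{th:reduction}
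Let $H$ be the accessibility graph of a graph-labelled tree whose labels are
flexible. Then every branch is collapsible and has a non-empty frontier. Moreover,
in every host:
\begin{enumerate}
\item $\sigma(H)\ge\sigma(K_{\alpha,\beta})$, where $\alpha$ and $\beta$ are the
sizes of the two frontiers at any tree-edge;
\item $\sigma(H)\ge\sigma(G^*)$, where $G$ is any label and $G^*$ is its blow-up in
which the class of each marker $q$ has size $|R_q|$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the size of the component of $T-e$. If it is a single leaf, the
branch is a single frontier vertex, which is collapsible. Otherwise the end of $e$ in
this component is a node. Let $G$ be its label and let $q_0$ be the marker of $e$.

By the definition of admissible paths, the branch is the disjoint union of the graphs
$F_q$, $q\ne q_0$, with all edges added between $R_q$ and $R_{q'}$ whenever
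$qq'\in E(G)$. Its frontier is the union of the sets $R_q$ with $qq_0\in E(G)$, which
is non-empty because $G$ is connected. Thus the branch arises from the rooted blow-up
of $G-q_0$ with class sizes $|R_q|$ by inserting each $(F_q,R_q)$ at the class of
$q$. An insertion leaves every other class independent, with equal neighbourhoods, so
the insertions can be made in turn. As $G$ is flexible, Lemma~\ref{lem:insert} shows
that the branch is collapsible.

In the same way, $(H,\emptyset)$ arises from $(K_{\alpha,\beta},\emptyset)$, and also
from $(G^*,\emptyset)$, by inserting branches. Lemma~\ref{lem:insert} gives the two
inequalities.
\end{proof}

%=====================================================================
\section{Flexibility of restricted graph classes}\label{sec:labels}

We now show that connected chordal bipartite graphs, cycles and $2$-trees are
flexible. The first family contains the stars and the second contains the triangle.
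Throughout this section we fix a host, and $\iota=\I(Y;Z)$ refers to the source
$(Z,Y)$ under discussion.

%---------------------------------------------------------------------
\subsection{Chordal bipartite graphs}

Let $G$ be chordal bipartite with sides $P$ and $Q$. It is classical that the
neighbourhoods of the vertices of $P$ have the \emph{running intersection property}
(see~\cite{BLS,Fag}): they can be listed as $N_1,\dots,N_{|P|}$ so that, for $i\ge2$,
the set $S_i=N_i\cap(N_1\cup\dots\cup N_{i-1})$ lies in some $N_j$ with $j<i$. Put
$S_1=\emptyset$. Such graphs are tree-arrangeable in the sense of Kim, Lee and
Lee~\cite{KLL}, who proved Sidorenko's inequality for them. The construction below is
a rooted version of Szegedy's entropy proof of that result~\cite{Sze}.

Let $\kappa=\I(Y';Y'')$, where $Y'$ and $Y''$ are two steps from the same point.

\begin{theorem}[Chordal bipartite labels]\label{th:bip}
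Every connected chordal bipartite graph $G$ with an edge is flexible and satisfies
$\sigma(G)\ge0$. If $G$ contains a cycle, then $\sigma(G)\ge s+\kappa$.
\end{theorem}

\begin{proof}
No two vertices of a hole have the same neighbourhood, so blow-ups of $G$ are chordal
bipartite. For flexibility it is therefore enough to realise $(F,R)=(G-q_0,N(q_0))$
for a vertex $q_0$. Name the sides so that $q_0\in Q$.

Define auxiliary variables $(Y_q)_{q\in Q}$ by taking $Y_{q_0}=Z$ and letting every
other $Y_q$ be a step from $Y$. They are independent given $Y$. For $S\subseteq Q$
put $\tau(S)=\sum_{q\in S}\Ent(Y_q)-\Ent(Y_S)$. This quantity is non-negative and
increases with $S$. Conditional independence gives
\begin{equation}\label{eq:post}
\Ent(Y\mid Y_S)=h+\sum_{q\in S}\Ent(Y_q\mid Y)-\Ent(Y_S)
=h-\sum_{q\in S}\I(Y;Y_q)+\tau(S).
\end{equation}

For $i=1,\dots,|P|$, draw $X_{N_i\setminus S_i}$ from the conditional law of
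$Y_{N_i\setminus S_i}$ given $Y_{S_i}=X_{S_i}$. By induction and the running
intersection property, $X_{S_i}\sim Y_{S_i}$, and hence $X_{N_i}\sim Y_{N_i}$. The
sets $N_i\setminus S_i$ partition $Q$, so
\[
\Ent(X_Q)=\sum_i\bigl(\Ent(Y_{N_i})-\Ent(Y_{S_i})\bigr)
=\sum_{q\in Q}\Ent(Y_q)-\sum_i\bigl(\tau(N_i)-\tau(S_i)\bigr).
\]
Next, independently for each $u\in P$, draw $X_u$ from the conditional law of $Y$
given $Y_{N(u)}=X_{N(u)}$. Then $(X_u,X_q)\sim(Y,Y_q)$ for every edge $uq$. After
identifying $X_{q_0}$ with $Z$, we have a realisation $X$ of $(F,R)$.
By~\eqref{eq:post},
\[
\Ent(X_P,X_Q)=\Ent(Z)+|V(F)|\,h-\sum_{uq\in E(G)}\I(Y;Y_q)+\sum_i\tau(S_i).
\]
In the sum over edges, each of the $|R|$ edges at $q_0$ contributes $\iota$. Every
other edge $uq$ contributes $w(X_u,X_q)-s$. Therefore
\[
\sur(X)=e(F)\,s+\sum_i\tau(S_i)\ge0 .
\]

The same construction with no vertex $q_0$, and with $Z$ constant, gives
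$\sigma(G)\ge e(G)s+\sum_i\tau(S_i)$. If $G$ has a cycle, take the vertex of $P$ on
it that is listed last, say in position $i$. Its two neighbours on the cycle lie in
$S_i$, so $\tau(S_i)\ge\kappa$.
\end{proof}

%---------------------------------------------------------------------
\subsection{Cycles}

For the two other families we create the classes of the blow-up one at a time. Let
$X$ realise $(F,R)$ and let $y\in V=V(F)$. The \emph{gain} of $y$ is
\[
\gamma(y)=\sum_{u\in N(y)}w(X_u,X_y)+\mathbf 1_{y\in R}\,\iota-\I(X_y;Z,X_{V-y}).
\]
To \emph{expand $y$ to size $m$}, replace $y$ by $m$ pairwise non-adjacent vertices
with the same neighbourhood as $y$, and put them in the frontier if $y\in R$. Give
them independent samples from the law of $X_y$ given $(Z,X_{V-y})$. This is again a
realisation, and by Definition~\ref{def:real} its surplus is
$\sur(X)+(m-1)\gamma(y)$.

We say that $X$ is \emph{good at $y$} if $\sur(X)\ge0$ and $\gamma(y)\ge0$. In that
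case $y$ can be expanded to any size, and the surplus stays non-negative. The next
lemma allows us to continue with a neighbour.

\begin{lemma}[Crossing an edge]\label{lem:cross}
Let $X$ realise $(F,R)$, let $uv$ be an edge, and let $A,B,C$ be possibly empty sets
that partition $V\setminus\{u,v\}$. Suppose that $u$ has no neighbour in $B$, that
$v$ has none in $A$, and that $X_A,X_u,X_v,X_B$ form a Markov chain given
$Z'=(Z,X_C)$. Let $\gamma_A$ be the gain of $u$ in the restriction of $X$ to
$A\cup C\cup\{u\}$. Let $\gamma_B$ be the gain of $v$ in the restriction to
$B\cup C\cup\{v\}$. Put
\[
\delta=w(X_u,X_v)-\I(X_u;X_v\mid Z').
\]
If $\sur(X)$, $\delta$, $\gamma_A$ and $\gamma_B+\delta$ are non-negative, then
expanding $u$ to any size gives a realisation that is good at $v$.
\end{lemma}

\begin{proof}
Expand $u$ to size $m$, and let $L=(L_1,\dots,L_m)$ be the samples. By the Markov
property, their conditional law depends only on $(Z',X_A,X_v)$. So $(X_A,L)$ and
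$X_B$ are independent given $(Z',X_v)$, and~\eqref{eq:sub} yields
\[
\I(X_v;Z',X_B,X_A,L)\le\I(X_v;Z',X_B)+\I(X_v;X_A,L\mid Z').
\]
The $L_i$ are independent given $(Z',X_A,X_v)$. By the chain rule
and~\eqref{eq:sub},
\begin{align*}
\I(X_v;X_A,L\mid Z')
&\le\I(X_v;X_A\mid Z')+m\,\I(X_v;X_u\mid Z',X_A)\\
&\le m\,\I(X_v;X_A,X_u\mid Z')\ =\ m\,\I(X_v;X_u\mid Z').
\end{align*}
Thus the new gain of $v$ is at least $\gamma_B+m\delta\ge0$. The same computation,
with $m=1$ and the two sides exchanged, shows that $\gamma(u)\ge\gamma_A+\delta\ge0$
in $X$. So the expansion does not decrease the surplus.
\end{proof}

As in Reiher's argument~\cite{Rei}, an odd cycle will be closed by applying local
density to the ends of two paths. Here the two paths may be blown up differently. We
therefore arrange that the law of an end does not depend on the sizes of the classes.

An \emph{arm of length $j\ge1$} is a blow-up of a $j$-vertex path whose last class is
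a single vertex, the \emph{tip}. Its frontier is its first class. Put $Y_1=Y$, and
let $Y_{j+1}$ be a step from $Y_j$.

\begin{lemma}\label{lem:arm}
Every arm of length $j$ has a realisation over $(Z,Y)$ that is good at its tip $y$
and satisfies $(Z,X_y)\sim(Z,Y_j)$.
\end{lemma}

\begin{proof}
For $j=1$, take $X_y=Y$. Both the surplus and the gain are $0$.

Now take such a realisation of an arm of length $j$, with tip $u$. Add a vertex
$v\notin R$ adjacent only to $u$, and let $X_v$ be a step from $X_u$. The surplus
increases by $s$, and $(Z,X_v)\sim(Z,Y_{j+1})$. We apply Lemma~\ref{lem:cross} with
$B=C=\emptyset$. Here $\gamma_B=-\I(X_v;Z)$. Also
\[
\I(X_v;X_u)=\I(X_v;X_u,Z)=\I(X_v;Z)+\I(X_v;X_u\mid Z),
\]
so $\delta=s+\I(X_v;Z)\ge0$ and $\gamma_B+\delta=s\ge0$. We may therefore expand $u$
to any size, and the result is good at $v$. The law of $(Z,X_v)$ is unchanged. Every
arm of length $j+1$ is obtained in this way.
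\end{proof}

\begin{theorem}[Cycle labels]\label{th:cycle}
Every cycle $C_k$, $k\ge3$, is flexible.
\end{theorem}

\begin{proof}
We must realise a blow-up of a path with $k-1$ classes, whose frontier is the union
of the two end classes. We build it from two arms, one starting at each end, with
realisations $X^1$ and $X^2$ given by Lemma~\ref{lem:arm}. Let $A$ and $B$ be the
vertex sets of these arms without their tips.

Suppose that $k=2j+1$. Take arms of length $j$, with tips $u$ and $v$. Let $X_u$ and
$X_v$ be mates over $Z$, with $(Z,X_u)\sim(Z,Y_j)$. Draw $X_A$ given $(Z,X_u)$
according to $X^1$. Independently, draw $X_B$ given $(Z,X_v)$ according to $X^2$. Add
the edge $uv$. Given $Z$, the variables $X_A,X_u,X_v,X_B$ form a Markov chain, so
\[
\Ent(X\mid Z)=\Ent(X^1\mid Z)+\Ent(X^2\mid Z)-\I(X_u;X_v\mid Z).
\]
Hence $\sur(X)=\sur(X^1)+\sur(X^2)+\delta$, and $\delta\ge0$ by~\eqref{eq:mate}. Also
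$\gamma_A,\gamma_B\ge0$. Lemma~\ref{lem:cross}, with $C=\emptyset$, lets us expand
$u$ and then $v$ to the required sizes.

Suppose that $k=2j$ with $j\ge2$. Take arms of length $j$ with a common tip
$y\notin R$. The pair $(Z,X_y)$ has the same law in $X^1$ and in $X^2$. Couple the
two realisations so that $X_A$ and $X_B$ are independent given $(Z,X_y)$. Then
\[
\sur(X)=\sur(X^1)+\sur(X^2)+h-\Ent(X_y\mid Z)\ge0 .
\]
By~\eqref{eq:sub}, $\I(X_y;Z,X_A,X_B)\le\I(X_y;Z,X_A)+\I(X_y;Z,X_B)$. So the gain of
$y$ is at least the sum of its gains in the two arms. Thus $X$ is good at $y$, and we
expand $y$.
\end{proof}

%---------------------------------------------------------------------
\subsection{$2$-trees}

We need one more operation. Let $X$ realise $(F,R)$ over $(Z,Y)$, and let
$y\in V=V(F)$. Choose a variable $Z_0$ in one of two ways.
\begin{enumerate}
\item[(a)] $Z_0=Z$. This is allowed when $y\in R$.
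\item[(b)] $Z_0=X_S$. This is allowed when $S\subseteq N(y)$ and
$\I(X_y;X_S)\le\sum_{c\in S}w(X_c,X_y)$.
\end{enumerate}
Let $(F',R')$ be a rooted graph with $V(F')\cap V=\{y\}$ and $y\in R'$, and let $X'$
realise it over $(Z_0,X_y)$. To \emph{attach} $X'$, couple the two families so that
$X'_y=X_y$ and so that $X'$ is independent of $(Z,X)$ given $(Z_0,X_y)$. The new
graph is $F\cup F'$, with the following change. In case (a), the set $R'-y$ is added
to the frontier. In case (b), all edges between $R'-y$ and $S$ are added, and the
frontier is still $R$. In both cases we obtain a realisation over $(Z,Y)$.

\begin{lemma}[Attachment]\label{lem:attach}
If $X$ and $X'$ are good at $y$, then so is the result of the attachment.
\end{lemma}

\begin{proof}
Let $D=V(F')-y$ and $\iota_0=\I(X_y;Z_0)$. The entropy term increases by
\[
\Ent(X'_D\mid Z_0,X_y)=\Ent(X'\mid Z_0)-h+\iota_0 .
\]
Each $r\in R'-y$ adds at least a further $\iota_0$ to the surplus. In case (a) this
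comes from the frontier term. In case (b) it comes from the edges to $S$, because
$(X_S,X'_r)\sim(X_S,X_y)$. So the surplus increases by at least
\[
\sum_{uv\in E(F')}w(X'_u,X'_v)+\Ent(X'\mid Z_0)-h+\iota_0-|D|h+(|R'|-1)\iota_0
=\sur(X')\ge0 .
\]
The gain of $y$ changes by
$\sum_{u\in N_{F'}(y)}w(X'_u,X_y)-\I(X_y;X'_D\mid Z,X_{V-y})$. Since $Z_0$ is a
function of $(Z,X_{V-y})$, the subtracted term is at most
\[
\Ent(X'_D\mid Z_0)-\Ent(X'_D\mid Z_0,X_y)=\I(X_y;Z_0,X'_D)-\iota_0 .
\]
So the change is at least the gain of $y$ in $X'$, which is non-negative.
\end{proof}

\begin{theorem}[$2$-tree labels]\label{th:twotree}
Every $2$-tree is flexible.
\end{theorem}

\begin{proof}
We prove the following statement by induction on the order of the $2$-tree $G$. The
theorem follows from it by expanding $v$.
\begin{quote}
$\mathcal P(G,q,v)$: let $qv$ be an edge of $G$, let $F$ be a blow-up of $G-q$ in
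which the class of $v$ is $\{v\}$, and let $R$ be the union of the classes of the
neighbours of $q$. Over every source, $(F,R)$ has a realisation that is good at $v$.
\end{quote}
If $G=K_2$, take $X_v=Y$. Otherwise, recall that the construction of a $2$-tree can
start from any of its edges. Start it from $qv$, and write $G_{xy}$ for the $2$-tree
grown on a later edge $xy$. Then $G$ consists of the edge $qv$ and of one piece
$G_{qu}\cup G_{uv}$ for each common neighbour $u$ of $q$ and $v$. Distinct pieces
share only $q$ and $v$. Realisations for the separate pieces can be combined by
attachments of type (a) at $v$. So we may assume that there is only one common
neighbour $u$.

Let $c_1,\dots,c_\ell$, where $\ell\ge0$, be the common neighbours of $u$ and $v$ in
$G_{uv}$. Then $G_{uv}$ consists of the edge $uv$ and of the $2$-trees $G_{c_iu}$ and
$G_{c_iv}$. Let $S_i$ be the class of $c_i$, and put $C=S_1\cup\dots\cup S_\ell$.

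First consider the star with leaf set $C$ whose frontier is its centre. Give the
centre the value $Y$, and let each $X_c$, $c\in C$, be a step from $Y$. The surplus
is $|C|s\ge0$. By~\eqref{eq:sub} and~\eqref{eq:step},
\[
\I(Y;Z,X_C)\le\iota+\sum_{c\in C}w(X_c,Y)
\qquad\text{and}\qquad
\I(Y;X_{S_i})\le\sum_{c\in S_i}w(X_c,Y).
\]
So this realisation is good at the centre, and each $S_i$ is allowed in an attachment
of type (b). We extend it in two separate ways, using the induction hypothesis.
\begin{itemize}
\item Call the centre $u$. For each $i$, attach the realisation given by
$\mathcal P(G_{c_iu},c_i,u)$, with type (b) and $S=S_i$. Then attach the one given by
$\mathcal P(G_{qu},q,u)$, with type (a). Let $X^1$ be the result, and let $A$ be the
set of added vertices.
\item Call the centre $v$. For each $i$, attach the realisation given by
$\mathcal P(G_{c_iv},c_i,v)$, with type (b) and $S=S_i$. Let $X^2$ be the result, and
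let $B$ be the set of added vertices.
\end{itemize}
By Lemma~\ref{lem:attach}, $X^1$ is good at $u$ and $X^2$ is good at $v$. In both of
them, $Z'=(Z,X_C)$ and the centre have the joint law of $(Z',Y)$.

Now let $X_u$ and $X_v$ be mates over $Z'$ with this law. Draw $X_A$ given $(Z',X_u)$
according to $X^1$. Independently, draw $X_B$ given $(Z',X_v)$ according to $X^2$.
Add the edge $uv$. The Markov condition of Lemma~\ref{lem:cross} holds, with
$\gamma_A,\gamma_B\ge0$, and $\delta\ge0$ by~\eqref{eq:mate}. The set $C$ is
independent and disjoint from the frontier, so the chain rule gives
\[
\sur(X)=\sur(X^1)+\sur(X^2)+\bigl(|C|h-\Ent(X_C\mid Z)\bigr)+\delta\ge0 .
\]
Expand $u$ to the size of its class. This gives a realisation of $(F,R)$, and it is
good at $v$ by Lemma~\ref{lem:cross}.
\end{proof}

%=====================================================================
\section{Counting theorems}\label{sec:count}

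We combine the two previous sections and then identify some familiar classes covered
by the result. Let $\C$ be the class of graphs in which every component with at least
three vertices is the accessibility graph of a tree labelled by cliques, cycles,
chordal bipartite graphs and $2$-trees. Stars are chordal bipartite. So $\C$ is
closed under blow-ups, and it contains every graph whose prime labels are cycles,
chordal bipartite graphs or $2$-trees.

%---------------------------------------------------------------------
\subsection{The weighted inequality}

\begin{theorem}[Counting]\label{th:count}
Every graph $H\in\C$ is weighted-KNRS, and hence KNRS.
\end{theorem}

\begin{proof}
We first show that $\sigma(H)\ge0$ in every host. Components can be realised
independently, so assume that $H$ is connected. We have $\sigma(K_1)=0$ and
$\sigma(K_2)\ge s\ge0$. For larger $H$, split the clique nodes of its tree into
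triangles. All labels are then flexible, by Theorems~\ref{th:bip}, \ref{th:cycle}
and~\ref{th:twotree}. Theorem~\ref{th:reduction}(1) and Theorem~\ref{th:bip} give
$\sigma(H)\ge\sigma(K_{\alpha,\beta})\ge0$.

Let $k=|V(H)|$, and let $f$ be a family of positive functions on a host
$(\Omega,\mu,W)$. Put $\mu'=\bar f\mu/\E\bar f$ and $f'_v=f_v/\bar f$. Then
$t_f(H,W)$ equals $(\E\bar f)^k$ times the density $t_{f'}(H,W)$ computed in the host
$(\Omega,\mu',W)$. Since $\sum_v\log f'_v=0$, Lemma~\ref{lem:gibbs} shows that this
density is at least $1$. Thus
\[
t_f(H,W)\ge(\E\bar f)^k .
\]

Finally, let $U$ be a $p$-locally dense graphon, and let $f$ be a family of bounded
non-negative functions on $[0,1]$. Apply the last inequality in the $n$-th dyadic
host, with each $f_v$ replaced by $1/n$ plus its mean on each interval. By bounded
convergence, $p^{-e(H)}t_f(H,U)\ge(\int\bar f)^k$.
\end{proof}

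%---------------------------------------------------------------------
\subsection{Consequences for graph classes}

\begin{corollary}\label{cor:classes}
The following graphs belong to $\C$, and are therefore weighted-KNRS:
\begin{enumerate}
\item distance hereditary graphs, and in particular Ptolemaic graphs;
\item chordal graphs whose prime labels are $K_4$-free;
\item graphs with no induced house, hole or gem;
\item blow-ups of cycles, with arbitrary class sizes.
\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 follows from Theorem~\ref{th:split}, and item 4 from closure under blow-ups.

For item 2, a prime label is chordal because it is an induced subgraph. It is
$2$-connected, because a connected graph on at least four vertices with a cut vertex
has a split. Deleting simplicial vertices shows that a $2$-connected $K_4$-free
chordal graph is a $2$-tree.

For item 3 we use two known facts. A graph in which every odd cycle of length at
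least $5$ has two crossing chords is a parity graph~\cite{BU}, and the prime labels
of a parity graph are bipartite~\cite{CD}. Suppose that a graph as in item 3 has an
odd cycle of length at least $5$ without crossing chords. The chords cut this polygon
into faces. The faces are induced cycles, hence triangles or quadrilaterals. By
parity, some face is a triangle. If some face is a quadrilateral, then a triangle and
a quadrilateral share a chord, and they induce a house. Otherwise three consecutive
triangles induce a gem. Both are excluded. So the prime labels are bipartite, and
since they have no hole they are chordal bipartite.
\end{proof}

To \emph{substitute} non-empty graphs $M_v$ for the vertices of $H$, take the blow-up
with class sizes $|V(M_v)|$ and place $M_v$ on the class of $v$. For $H=K_2$, the next
statement is the closure under joins proved in~\cite{HLee}.

\begin{corollary}\label{cor:subst}
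Substituting arbitrary KNRS graphs for the vertices of a graph of $\C$ gives a KNRS
graph.
\end{corollary}

\begin{proof}
Let $H'$ be the resulting graph and let $H^*\in\C$ be the underlying blow-up. Once
the variables outside $M_v$ are fixed, all vertices of $M_v$ carry the same weight
function. So Theorem~\ref{th:bsw}(3) lets us delete the edges of $M_v$ in exchange
for a factor $p^{e(M_v)}$. Doing this for each $v$ in turn gives
$t(H',U)\ge p^{\sum_ve(M_v)}\,t(H^*,U)\ge p^{e(H')}$.
\end{proof}

Conlon, Kim, Lee and Lee~\cite{CKLL} showed that subdividing every edge of a KNRS
graph once gives a graph that satisfies Sidorenko's inequality. This now applies to
all the graphs above.

%=====================================================================
\section{The equality case: quasirandomness}\label{sec:force}

Theorem~\ref{th:reduction} shows that any surplus found at one node or one tree-edge
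survives in the whole graph. In this section we use this to prove the forcing
conjecture of~\cite{BSW} for the class $\C$.

%---------------------------------------------------------------------
\subsection{The forcing theorem}

\begin{theorem}[Forcing]\label{th:force}
Every graph of $\C$ that contains a cycle is KNRS-forcing. In particular, this holds
for every distance hereditary graph that is not a forest.
\end{theorem}

The proof, given in the next subsection, relies on the following lemma.

\begin{lemma}\label{lem:two}
Let $H\in\C$ be connected and contain a cycle. Then at least one of the following
holds:
\begin{enumerate}
\item there is $k\ge3$ such that $\sigma(H)\ge\sigma(C_k)$ in every host;
\item $\sigma(H)\ge s+\kappa$ in every host.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a graph-labelled tree of $H$ as in the proof of Theorem~\ref{th:count}. If both
frontiers at some tree-edge have size at least $2$, then the corresponding graph
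$K_{\alpha,\beta}$ has a cycle. Theorems~\ref{th:reduction}(1) and~\ref{th:bip} then
give the second outcome. So assume that, at every tree-edge, one frontier is a single
vertex.

Let $D$ be a cycle of $H$. At each tree-edge, the edges of $H$ between the two
branches share a vertex. Hence one of the branches contains at most one vertex of
$D$. Orient the tree-edge towards the other branch. No leaf is a sink, so some node
is a sink. Each branch at this node contains at most one vertex of $D$. Its label $G$
therefore contains a cycle.

If $G$ is chordal bipartite, then so is $G^*$, and Theorems~\ref{th:reduction}(2)
and~\ref{th:bip} give the second outcome. Otherwise $G$ is a cycle or a $2$-tree, and
each marker $q$ has at least two neighbours. The frontier opposite to $R_q$ then has
size at least $2$, so $|R_q|=1$. Thus $G^*=G$ and $\sigma(H)\ge\sigma(G)$. If $G$ is
a cycle, we have the first outcome.

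It remains to show that $\sigma(G)\ge\sigma(K_3)$ when $G$ is a $2$-tree. We glue
triangles as in~\cite{JLee}. First,
$\sigma(K_3)\ge\sigma(K_{1,2})\ge\sigma(K_2)$. The first inequality is
Theorem~\ref{th:reduction}(1) for a tree with one node, and the second follows by
adding a step. By concavity of entropy, $\sigma(K_3)$ is attained by an exchangeable
triple of points. Realise $G$ by starting from this triple and drawing each new
vertex from the conditional law of the third point given the other two. Each new
vertex adds to the surplus the difference between $\sigma(K_3)$ and the surplus of a
pair. This difference is at least $\sigma(K_3)-\sigma(K_2)\ge0$.
\end{proof}

%---------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{th:force}}

Let $H\in\C$ contain a cycle, and let $U$ be a $p$-locally dense graphon with
$t(H,U)=p^{e(H)}$. By Theorem~\ref{th:bsw}(2), we must show that $U=p$ almost
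everywhere. By Theorem~\ref{th:count}, equality holds for each component of $H$. So
we may assume that $H$ is connected.

We use the index $n$ for quantities computed in the $n$-th dyadic host, and we put
$\Lambda=1+1/p$. Lemma~\ref{lem:gibbs} gives
\[
0\le\sigma_n(H)\le\log t(H,W_n)\longrightarrow0 .
\]
If $a$ is positive and $\E a\le1$, then a telescoping sum shows that the function
$a(x_1)\cdots a(x_k)$ is within $k\|a-1\|_1$ of the constant $1$ in $L^1$. We treat
the two outcomes of Lemma~\ref{lem:two} in turn.

\begin{enumerate}
\item Suppose that $\sigma_n(H)\ge\sigma_n(C_k)$. The proof of Theorem~\ref{th:count}
shows that Lemma~\ref{lem:scale} applies to $J=C_k$. It gives functions $a_n$ with
$t_{a_n}(C_k,W_n)=1$ and $\frac k4\|a_n-1\|_1^2\le\sigma_n(C_k)$. So
$\|a_n-1\|_1\to0$, and
\[
|t(C_k,W_n)-1|\le\Lambda^kk\,\|a_n-1\|_1\longrightarrow0 .
\]
Hence $t(C_k,U)=p^k$, and Theorem~\ref{th:bsw}(4) gives $U=p$ almost everywhere.

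\item Suppose that $\sigma_n(H)\ge s_n+\kappa_n$. Then $s_n\to0$ and $\kappa_n\to0$.
Let $K^{(n)}(x,y)=a_n(x)a_n(y)W_n(x,y)$ be the kernel that defines the steps.
By~\eqref{eq:step}, $\|K^{(n)}-W_n\|_1\le2\Lambda\|a_n-1\|_1\to0$. So $K^{(n)}$
converges in $L^1$ to $U'=U/p$. Every row of $K^{(n)}$ has integral $1$, so the same
holds for almost every row of $U'$. Writing $\circ$ for the composition of kernels,
we get
\[
\|K^{(n)}\circ K^{(n)}-U'\circ U'\|_1\le2\,\|K^{(n)}-U'\|_1\longrightarrow0 .
\]
The kernel $K^{(n)}\circ K^{(n)}$ is the joint density of two steps from one point.
By Pinsker's inequality, its $L^1$ distance from $1$ is at most $\sqrt{2\kappa_n}$.
Hence $U'\circ U'=1$, and so $(U'-1)\circ(U'-1)=0$. A self-adjoint operator whose
square is zero is itself zero. Thus $U=p$ almost everywhere.\hfill$\Box$
\end{enumerate}

%=====================================================================
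%=====================================================================
\appendix
\section{Appendix}

We give a direct proof of the scaling lemma, by the usual variational argument for
matrix scaling.

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
For $\varphi:\Omega\to\mathbb R$, put
$\Psi(\varphi)=\frac1k\,t_{e^\varphi}(J,W)-\E\varphi$. Keeping only the constant maps
from $V(J)$ to $\Omega$ gives
\[
\Psi(\varphi)\ge\sum_{x\in\Omega}\bigl(c_xe^{k\varphi(x)}-\mu(x)\varphi(x)\bigr)
\]
with constants $c_x>0$. So $\Psi(\varphi)\to\infty$ as $\|\varphi\|_\infty\to\infty$,
and $\Psi$ has a minimiser $\varphi$. Put $a=e^\varphi$.

Let $m_v$ be the marginal at $v$ of the measure in the statement of the lemma. The
derivative of $\Psi$ with respect to $\varphi(x)$ is $\frac1k\sum_vm_v(x)-\mu(x)$, and
it vanishes. Since $J$ is vertex-transitive, all the $m_v$ are equal. Hence $m_v=\mu$
for every $v$, and the measure is the law of a family $X$ of points. In particular
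$1=t_a(J,W)\ge(\E a)^k$, so $\E a\le1$.

Computing $\Ent(X)$ from this law gives
\[
\sum_{uv\in E(J)}w(X_u,X_v)+\Ent(X)-kh=-k\,\E\log a .
\]
From $\log a\le2(\sqrt a-1)$ and $\E a\le1$ we get
$-\E\log a\ge2-2\E\sqrt a\ge\E(\sqrt a-1)^2$. Finally, by the Cauchy--Schwarz
inequality,
\[
\|a-1\|_1^2\le\E(\sqrt a-1)^2\cdot\E(\sqrt a+1)^2\le4\,\E(\sqrt a-1)^2 .\qedhere
\]
\end{proof}

\end{document}
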